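\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The wavelet Galerkin operator of a rough filter]{The Wavelet Galerkin Operator of a Rough Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the equation
$$Rh=\lambda h,\quad h\in C(\T),\quad |\lambda|=1,$$
for the Ruelle operator $R$ of an arbitrary continuous quadrature mirror filter, and more generally of any such filter, continuous or not, whose essential zero set contains no full fibre. For continuous filters with finitely many zeros, the solutions are given by a finite linear system determined by the way a random walk leaves the cycles. We also solve the inverse problem: the peripheral point spectra of continuous filters are exactly the finite multisets of roots of unity that contain $1$ and are symmetric under conjugation.
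\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Transfer operators whose weights are allowed to vanish govern the orthogonality of scaling functions (\cite{Co90}, \cite{Law91}), the existence of Fourier bases on fractals (\cite{DJ07}), and the long-time behaviour of a class of Markov chains (\cite{CR90}). The one attached to a wavelet filter is known as the wavelet Galerkin operator, or Ruelle operator.

Fix an integer $N\geq2$, write $\T=\mathbb{R}/\mathbb{Z}$ and $Tx=Nx$. For a filter $m_0:\T\to\mathbb{C}$ put $W=|m_0|^2/N$ and
$$Rf(x)=\sum_{Ty=x}W(y)f(y),\quad(x\in\T).$$
Our aim is to find the spaces
$$\cP_\lambda=\{h\in C(\T)\,|\,Rh=\lambda h\}\quad(|\lambda|=1),\qquad \cP=\bigoplus_{|\lambda|=1}\cP_\lambda,$$
where the sum is algebraic. The standing assumption is the quadrature mirror condition
\begin{equation}\label{qmf}
R1=1.
\end{equation}
Let $Z$ be the closed set of points $y$ such that $\inf_UW=0$ for every neighbourhood $U$ of $y$. For a continuous filter it is the zero set. We will work under either one of the conditions
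\begin{equation}\label{fin}
Z\text{ is finite},
\end{equation}
\begin{equation}\label{fib}
Z\text{ contains no fibre }T^{-1}x.
\end{equation}
For a continuous filter, \eqref{fib} follows from \eqref{qmf}. Identities are understood pointwise; filters in $L^\infty(\T)$ are covered by remark \ref{ae}.

\begin{definition}\label{defcycle}
The \emph{exits} of a periodic orbit $C$ of $T$ are the points of $T^{-1}C\setminus C$. The orbit is a \emph{cycle} if all its exits lie in $Z$. For continuous $m_0$ this is the usual condition $|m_0|=\sqrt N$ on $C$. Let $\cC$ be the union of the cycles and let $\sigma$ be the inverse of $T|_\cC$. For $c\in\cC$ and $t\in\mathbb{R}$ set
$$\Phi_c(t)=\prod_{k=1}^\infty W\left(\sigma^kc+\frac{t}{N^k}\right),\qquad G_c(c+t)=\sum_{j\in\mathbb{Z}}\Phi_c(t+j).$$
\end{definition}

Thus $\Phi_0$ is the squared modulus of the Fourier transform of the scaling function. Our starting point is the following result of Dutkay (\cite{Dut04}, proposition 2.13, theorem 2.17 and corollary 2.18).

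\begin{theorem}\label{dutkay}
Suppose that $m_0$ is Lipschitz, has finitely many zeros, and satisfies $R1=1$ and $m_0(0)=\sqrt N$. Then the functions $G_c$ are Lipschitz, and $\cP_\lambda$ consists of the functions
\begin{equation}\label{formula}
h=\sum_{c\in\cC}v(c)G_c,\qquad v\circ\sigma=\lambda v.
\end{equation}
\end{theorem}

Conze and Raugi \cite{CR90} allow arbitrary zeros, under a regularity condition of H\"older or Dini type; minimal invariant compact sets then take the place of the cycles. See also \cite{Her94}, \cite{CCR96}, and the extensions to iterated function systems in \cite{DJ06}, \cite{DJ07}. For positive weights on a shift space, square summable variations suffice for the convergence of $R^nf$ (\cite{JO08}). All of this depends on a modulus of continuity. Dobri\'c, Gundy and Hitczenko \cite{DGH00} found that a merely continuous filter can have a nontrivial cycle and still give an orthonormal scaling function. Jonsson \cite{Jon} described the invariant sets for which this can happen. These two papers are concerned with the identity $G_0=1$ a.e., rather than with the eigenvalue problem.

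We will prove the following, with no modulus of continuity and no low-pass condition.
\begin{enumerate}
\item Under \eqref{fib}, and so for \emph{every} continuous filter, $\cP$ is finite dimensional and is contained in the span of finitely many canonical functions. We give a necessary and sufficient condition for a combination of them to be in $\cP$ (theorem \ref{general}).
\item Under \eqref{fin}, every nonconstant $h\in\cP_\lambda$ is still given by \eqref{formula}, even if $m_0$ is discontinuous (theorem \ref{finite}).
\item Not every $v$ in \eqref{formula} need occur. For continuous filters with finitely many zeros, the $v$ that occur are the solutions of an explicit linear system (theorem \ref{criterion}).
\item That system can cut out any space permitted by the obvious symmetries (theorem \ref{inverse}). This determines all possible peripheral eigenvalues and multiplicities (corollary \ref{spectra}).
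\end{enumerate}
The criterion in (i) is less explicit than the one in (iii): for a continuous filter it asks for continuity of the combination at finitely many points. Formula \eqref{formula} itself can fail as soon as $Z$ is countably infinite (example \ref{excount}). Finite dimensionality can fail if $Z$ contains a single fibre, or if \eqref{qmf} is dropped (examples \ref{exfib} and \ref{exnorm}).

The quasi-compactness used in \cite{Dut04} is not available here. We use instead the random walk, the martingales and the maximum principle of \cite{CR90}. The separation of invariant sets in lemma \ref{classes} is an adaptation of \cite{CCR96}, proposition 2.3. The interpretation of $G_c$ as an absorption probability comes from \cite{CR90}, \cite{DGH00} and \cite{DJ06}.

\section{Peripheral eigenfunctions}\label{direct}

We assume \eqref{qmf} throughout this section.

\begin{remark}\label{ae}
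If $m_0\in L^\infty(\T)$ satisfies \eqref{qmf} a.e., consider the probability vectors $w(x)=(W((x+j)/N))_{0\le j<N}$, $x\in[0,1)$. Let $\Sigma$ be the support of the image of Lebesgue measure under $x\mapsto(x,w(x))$. It is compact and projects onto $[0,1]$, so we can change $W$ on a null set to have $(x,w(x))\in\Sigma$ for all $x$. For this representative, an a.e.\ identity $Rh=\lambda h$ with $h$ continuous holds everywhere, and $Z$ is the set of points near which $1/m_0$ is not essentially bounded.
\end{remark}

Let $P_x$ be the law of the Markov chain $(X_n)$ which starts at $x$ and moves from $X_n$ to $y\in T^{-1}X_n$ with probability $W(y)$. It has countably many states, and $R^nf(x)=E_xf(X_n)$. Strict convexity of the disc gives the maximum principle: for bounded $f$ and $|\mu|=1$,
\begin{equation}\label{max}
R^nf=\mu f,\quad |f(x)|=\sup|f|\quad\Longrightarrow\quad f(X_n)=\mu f(x)\quad P_x\text{-a.s.}
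\end{equation}

A path $x_0,x_1,\dots$ is \emph{admissible} if $Tx_k=x_{k-1}$ and $x_k\notin Z$ for $k\geq1$. Finite admissible paths have positive probability. For $E\subset\T$ put
$$\Gamma E=\overline{T^{-1}E\setminus Z}.$$
Since $T$ is a local homeomorphism and $Z$ is closed, $\Gamma\overline E=\Gamma E$. Hence $\Gamma^nE$ is the closure of the set of endpoints of admissible $n$-step paths from $E$. A nonempty closed set $K$ is \emph{$n$-invariant} if $\Gamma^nK\subset K$.

\begin{lemma}\label{cluster}
Fix $q\geq1$ and let $L_j$ be the set of cluster points of $(X_{qn+j})_{n\geq0}$. Then $\Gamma L_j\subset L_{j+1}$ for all $j$, $P_x$-almost surely.
\end{lemma}

\begin{proof}
Let $I$ be an open arc with rational endpoints and $\eta=\inf_IW>0$. Whenever $X_k\in TI$, the conditional probability that $X_{k+1}\in I$ is at least $\eta$. By the conditional Borel--Cantelli lemma, the following holds almost surely for all such $I$ and all $j$: if $X_{qn+j}\in TI$ infinitely often, then $X_{qn+j+1}\in I$ infinitely often. If $y\notin Z$ and $Ty\in L_j$, this applies to arbitrarily short arcs around $y$. So $y\in L_{j+1}$.
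\end{proof}

\begin{lemma}\label{classes}
Assume \eqref{fib}. Let $\delta\in(0,1]$ be such that, for every closed arc of length less than $\delta$, one of its $N$ preimage arcs misses $Z$. There are an integer $q\geq1$, disjoint closed sets $K_c$ indexed by a set $\Omega$ with $|\Omega|\leq1/\delta$, and a permutation $\sigma$ of $\Omega$, such that:
\begin{enumerate}
\item $\Gamma K_c=K_{\sigma c}$ and $\sigma^q=\mathrm{id}$;
\item for every multiple $n$ of $q$, the $K_c$ are exactly the minimal $n$-invariant sets.
\end{enumerate}
For any $n\geq 1$, every $n$-invariant set contains some $K_c$.
\end{lemma}

\begin{proof}
Such a $\delta$ exists by \eqref{fib} and compactness. Taking preimage arcs repeatedly, we see that
\begin{equation}\label{pair}
\begin{gathered}
\text{if }\dist(x,x')<\delta,\text{ there are admissible paths}\\
\text{from $x$ and $x'$ with }\dist(x_k,x_k')\to0.
\end{gathered}
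\end{equation}
Every $n$-invariant set contains a minimal one, by compactness and Zorn's lemma. Distinct minimal $n$-invariant sets are disjoint, so by \eqref{pair} they are at distance at least $\delta$. Their number is therefore at most $1/\delta$, whatever $n$ is.

By \eqref{fib}, $\Gamma$ takes nonempty sets to nonempty sets, and so it preserves $n$-invariance. Let $K$ be minimal $n$-invariant. Then $\Gamma^nK=K$. If $K'\subset\Gamma K$ is $n$-invariant, then $\Gamma^{n-1}K'=K$ by minimality, and $K'\supset\Gamma^nK'=\Gamma K$. Thus $\Gamma$ permutes the minimal $n$-invariant sets.

Choose $q$ for which the number of minimal $q$-invariant sets is largest, and call these sets $K_c$. This gives (i). If $n$ is a multiple of $q$, each $K_c$ contains a minimal $n$-invariant set $K_c'$, and by the choice of $q$ there are no others. The set $\Gamma^qK_c'\subset K_c$ is minimal $n$-invariant, so it equals $K_c'$. Hence $K_c'$ is $q$-invariant and $K_c'=K_c$. Finally, an $n$-invariant set is also $nq$-invariant.
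\end{proof}

We call the sets $K_c$ the \emph{classes}. Take $q$ from lemma \ref{classes} and put $A_j=\{c\,|\,K_c\subset L_j\}$. By lemma \ref{cluster}, almost surely $L_0=L_q$ is $q$-invariant, so $A_0\neq\emptyset$. Also $\sigma A_j\subset A_{j+1}$ and $A_q=A_0$, so $A_1=\sigma A_0$. Define
$$g_c(x)=E_x\left[\frac{1_{\{c\in A_0\}}}{|A_0|}\right],\quad(c\in\Omega).$$
The Markov property gives
\begin{equation}\label{gc}
g_c\geq0,\qquad\sum_cg_c=1,\qquad Rg_c=g_{\sigma^{-1}c}.
\end{equation}
If $m_0$ is continuous, the walk is almost surely admissible. When it starts in $K_b$ we then have $L_0\subset K_b$, so $g_c=\delta_{bc}$ on $K_b$.

\begin{theorem}\label{general}
Let $m_0$ satisfy \eqref{qmf} and \eqref{fib}. Choose a point $z_c$ in each class $K_c$.
\begin{enumerate}
\item $\dim\cP\leq|\Omega|\leq1/\delta$, and $\|h\|_\infty=\max_c|h(z_c)|$ for $h\in\cP$. If $\cP_\lambda\neq0$, then $\lambda^p=1$, where $p$ is the length of some orbit of $\sigma$.
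\item Every $h\in\cP_\lambda$ has the form
\begin{equation}\label{genformula}
h=\sum_{c\in\Omega}v(c)g_c,\qquad v\circ\sigma=\lambda v.
\end{equation}
\item A function of the form \eqref{genformula} belongs to $\cP_\lambda$ if and only if it is continuous at the points $z_c$ and
\begin{equation}\label{jump}
\lim_{t\to0}\sum_{Ty=x}\bigl(W(y+t)-W(y)\bigr)h(y)=0,\quad(x\in\T).
\end{equation}
\end{enumerate}
If $m_0$ is continuous, then \eqref{jump} is automatic and $h=v(c)$ on $K_c$.
\end{theorem}

\begin{proof}
Let $h\in\cP_\lambda$, $\|h\|_\infty=1$, and $M=\{|h|=1\}$. By \eqref{max}, $h(x_k)=\lambda^kh(x_0)$ along every admissible path that starts in $M$. So \eqref{pair} gives $h(x)=h(x')$ whenever $x,x'\in M$ and $\dist(x,x')<\delta$. Thus $h(M)$ is finite. It is invariant under multiplication by $\lambda$, so $\lambda^r=1$ for some $r\geq1$. For $a\in h(M)$ the set $\{h=a\}$ is $r$-invariant, and so it contains a class $K_c$. Then $h=\lambda^ka$ on $K_{\sigma^kc}$, which gives $\lambda^p=1$ for the period $p$ of $c$.

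Hence $R^qh=h$ for all $h\in\cP$. For such $h$ the bounded martingale $h(X_{qn})$ converges almost surely. Its limit is $h(z_c)$ for every $c\in A_0$, because $z_c$ is then a cluster point of $X_{qn}$. Averaging over $A_0$ and taking expectations,
$$h=\sum_ch(z_c)g_c.$$
With \eqref{gc} this proves (i). If $h\in\cP_\lambda$, apply $\frac1q\sum_{k=0}^{q-1}\lambda^{-k}R^k$ to this identity. We get (ii), with $v(c)=\frac1q\sum_{k=0}^{q-1}\lambda^{-k}h(z_{\sigma^kc})$.

(iii) A function of the form \eqref{genformula} is bounded and satisfies $Rh=\lambda h$. Therefore
\begin{equation}\label{diff}
\begin{split}
\lambda\bigl(h(x+Nt)-h(x)\bigr)={}&\sum_{Ty=x}W(y+t)\bigl(h(y+t)-h(y)\bigr)\\
&+\sum_{Ty=x}\bigl(W(y+t)-W(y)\bigr)h(y).
\end{split}
\end{equation}
This shows that the conditions are necessary. Suppose that they hold, and put
\begin{equation}\label{osc}
D(x)=\limsup_{x'\to x}|h(x')-h(x)|.
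\end{equation}
Assume that $\Delta=\sup D>0$. By \eqref{diff}, \eqref{jump} and \eqref{qmf},
\begin{equation}\label{step}
\Delta-D(Ty)\geq\eta\,(\Delta-D(y))\quad\text{if }W\geq\eta\text{ near }y.
\end{equation}
Continuity at the $z_c$ gives an open set $U$, containing all of them, on which $D\leq\Delta/2$.

Let $x\in\T$. The closure of $\bigcup_{n\geq0}\Gamma^n\{x\}$ is $1$-invariant, so it contains a class. Hence there is an admissible path $x=x_0,\dots,x_n\in U$. Choose $\eta>0$ with $W\geq\eta$ near $x_1,\dots,x_n$. Applying \eqref{step} along the paths $x_k+t/N^k$, with $t$ small, we get $\Delta-D\geq\eta^n\Delta/2$ on a neighbourhood of $x$. By compactness $\sup D<\Delta$, a contradiction. So $h$ is continuous.
\end{proof}

\begin{remark}
The correspondence $X_k\mapsto X_k+t/N^k$ preserves the sets $L_j$. If $W$ has modulus of continuity $\omega$, coupling the walks step by step gives
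$$|g_c(x+t)-g_c(x)|\leq N\sum_{k\geq1}\omega(|t|/N^k).$$
So for Dini weights every $v$ occurs, as in \cite{CR90}. The bound $1/\delta$ is attained: for $N=2$ and $W(x)=\cos^2(\pi px)$, $p$ odd, one can take $\delta=1/p$, and the $p$ points $k/p$ are classes.
\end{remark}

From now on in this section we assume \eqref{fin} instead of \eqref{fib}, and $\sigma$ is the permutation of $\cC$ from definition \ref{defcycle}. The set $S=T^{-1}\cC\setminus\cC$ of exits is contained in $Z$, so $\cC$ is finite. Let $q$ be a common multiple of the lengths of the cycles ($q=1$ if there are none).

For $c\in\cC$ let $B_c$ be the event that $X_{qn}\to c$. If $X_{qn}=c+t_n$ with real $t_n\to0$, then $N^qt_{n+1}=t_n$ for large $n$. So the paths from $c+t$ that lie in $B_c$ are exactly the distinct paths $X_k=\sigma^kc+(t+j)/N^k$, $j\in\mathbb{Z}$. Their probabilities are $\Phi_c(t+j)$. Consequently
\begin{equation}\label{Gc}
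G_c(x)=P_x(B_c),\qquad RG_c=G_{\sigma^{-1}c}.
\end{equation}

\begin{definition}
The cycle through $c$ is \emph{regular} if $\lim_{t\to0}\Phi_c(t)=\Phi_c(0)=1$, and \emph{irregular} otherwise.
\end{definition}

This does not depend on the point $c$ of the cycle, because $\Phi_c(t)\leq\Phi_{\sigma c}(t/N)\le 1$. It depends only on the values of $W$ near the cycle. For continuous $m_0$ it says that
$$\sum_{k\geq1}\left(1-W\left(\sigma^kc+t/N^k\right)\right)\to0\quad\text{as }t\to0.$$

\begin{lemma}\label{tree}
Assume \eqref{fin}.
\begin{enumerate}
\item Let $K\subset\T$ satisfy $T^{-1}K\setminus Z\subset K\subset TK$ and $K\not\subset\cC$. Then there is $y\in K$ with $T^{-n}y\subset K\setminus Z$ for all $n\geq1$.
\item If $x\notin\cC$, there is $k$ such that, for all $n\geq k$, the support of $X_n$ under $P_x$ meets every closed arc of length $N^{k-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
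(i) A periodic point has exactly one periodic preimage. So if all points of $K$ were periodic, $K$ would be a union of periodic orbits. Their exits would lie outside $K$, hence in $Z$, and we would have $K\subset\cC$. Thus $K$ contains a nonperiodic point $x$. The sets $T^{-n}x$ are pairwise disjoint, so they miss $Z$ for all $n$ larger than some $k$. Take $y\in K\cap T^{-k}x$.

(ii) Apply (i) to the set of points visited with positive $P_x$-probability. If $y$ can be visited at time $k$, then every point of $T^{-(n-k)}y$ can be visited at time $n$.
\end{proof}

\begin{theorem}\label{finite}
Let $m_0$ satisfy \eqref{qmf} and \eqref{fin}; it need not be continuous.
\begin{enumerate}
\item A nonconstant $h\in\cP$ attains its maximum modulus only on regular cycles. In particular, if there is no regular cycle, $\cP$ consists of the constants. If $\lambda\neq1$ and $\cP_\lambda\neq0$, then $\lambda^p=1$, where $p$ is the length of some regular cycle.
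\item If there is a regular cycle, then $\sum_{c\in\cC}G_c=1$ everywhere, and every $h\in\cP_\lambda$ has the form \eqref{formula}.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $h$ be continuous and nonconstant, with $R^rh=\mu h$ for some $r\geq1$ and $|\mu|=1$. Let $|h(x)|=\|h\|_\infty$. By \eqref{max}, $h$ is constant on the support of $X_{rn}$ for each $n$. Lemma \ref{tree} (ii) and uniform continuity force $x\in\cC$. If $r=1$, the walk from $x$ stays among the maximum points, hence in $\cC$. So $X_n=\sigma^nx$, and $\mu^p=1$ for the period $p$ of $x$. It follows that $R^q$ is the identity on $\cP$.

Now let $h\in\cP$ be nonconstant and $|h(c)|=\|h\|_\infty$. By the case $r=q$, all such points $c$ are in $\cC$. It remains to prove that the cycle through $c$ is regular. The function $u=\operatorname{Re}(1-h/h(c))$ is continuous and nonnegative, it is positive off $\cC$, and $R^qu=u$. The finite set $E=T^{-q}c\setminus\{c\}$ misses $\cC$, so $u\geq\eta>0$ near $E$.

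Start the walk at $c+t$ and let $\tau$ be the first $n$ with $X_{qn}\neq c+t/N^{qn}$. If $\tau<\infty$, then $X_{q\tau}$ is within $|t|$ of $E$. Optional stopping gives, for all small $t$,
$$u(c+t)\geq\eta P_{c+t}(\tau<\infty)=\eta\,(1-\Phi_c(t)).$$
Since $u(c)=0$, the cycle is regular.

(ii) Let $B=\bigcup_cB_c$; this event is invariant under the time shift. Let $L$ be the set of cluster points of $(X_n)$. By compactness $L\subset TL$. By lemmas \ref{cluster} and \ref{tree} (i), almost surely $L\subset\cC$ or $L=\T$.

In the first case $\dist(X_{qn},\cC)\to0$. As $T^qX_{q(n+1)}=X_{qn}$ and $T^q$ fixes each point of $\cC$, the point of $\cC$ nearest to $X_{qn}$ is eventually constant. So $B$ occurs. In the second case the walk accumulates at a point $c$ of a regular cycle. Since $P_{c+t}(B)\geq\Phi_c(t)$, we get $\limsup_nP_{X_n}(B)=1$. But $P_{X_n}(B)\to1_B$ almost surely, by L\'evy's zero-one law. Thus $P_x(B)=1$, that is, $\sum_cG_c=1$.

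For $h\in\cP_\lambda$ we now have
$$h(x)=\lim_nE_xh(X_{qn})=\sum_ch(c)G_c(x).$$
Applying $\frac1q\sum_{k=0}^{q-1}\lambda^{-k}R^k$ and using \eqref{Gc}, we obtain \eqref{formula}.
\end{proof}

Next we determine which $v$ occur when $m_0$ is continuous. Let $\Phi_{c,n}$ be the product of the first $n$ factors of $\Phi_c$. For $c\in\cC$ consider the finite set
$$J_c=\{(n,s)\,|\,1\leq n\leq q,\ s\in S,\ Ts=\sigma^{n-1}c\}$$
and the numbers
$$\eps_{c,t}(n,s)=\sum_{k\geq0}\Phi_{c,kq+n-1}(t)\,W\left(s+\frac{t}{N^{kq+n}}\right),\quad((n,s)\in J_c).$$
This is the probability that the walk from $c+t$ first leaves the path $\sigma^jc+t/N^j$ at a time congruent to $n$ modulo $q$, through the exit $s$. The sum of these numbers over $J_c$ is $1-\Phi_c(t)$.

\begin{definition}
The \emph{exit laws} at $c$ are the limit points of $\eps_{c,t}$ in $\mathbb{R}^{J_c}$ as $t\to0$, $t\neq0$. We denote the set of exit laws by $\cE_c$.
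\end{definition}

The set $\cE_c$ depends only on the values of $W$ near the exits of the cycle.

\begin{theorem}\label{criterion}
Let $m_0$ be continuous, with finitely many zeros and $R1=1$. If there is no regular cycle, $\cP$ consists of the constants. Otherwise, choose one point on each irregular cycle. Then $\cP_\lambda$ consists exactly of the functions $h=\sum_{b\in\cC}v(b)G_b$ such that $v\circ\sigma=\lambda v$ and
\begin{equation}\label{exit}
\sum_{(n,s)\in J_c}\eps(n,s)\left(\lambda^{-n}\sum_{b\in\cC}G_b(s)v(b)-v(c)\right)=0
\end{equation}
for every chosen point $c$ and every $\eps\in\cE_c$. Moreover $v=h|_\cC$.
\end{theorem}

\begin{proof}
By theorem \ref{finite} we may assume that there is a regular cycle, and we have to decide when $h=\sum_bv(b)G_b$ is continuous, given $v\circ\sigma=\lambda v$ and $v\neq0$. We have $\lambda^q=1$ and $Rh=\lambda h$. Also $h|_\cC=v$, since $W=1$ on $\cC$. By \eqref{Gc} and L\'evy's zero-one law, the bounded martingale $\lambda^{-n}h(X_n)$ converges to $v(b)$ almost surely on $B_b$.

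Start the walk at $c+t$ and stop it when it leaves the path $\sigma^jc+t/N^j$. Optional stopping gives
\begin{multline*}
h(c+t)-h(c)=\sum_{(n,s)\in J_c}\sum_{k\geq0}\Phi_{c,kq+n-1}(t)\,W\left(s+t/N^{kq+n}\right)\\
\times\left(\lambda^{-n}h\left(s+t/N^{kq+n}\right)-v(c)\right).
\end{multline*}
Denote the left side of \eqref{exit} by $F_c(\eps)$. Then
\begin{equation}\label{err}
\bigl|h(c+t)-h(c)-F_c(\eps_{c,t})\bigr|\leq\max_{s\in S}\sup_{|t'|\leq|t|}|h(s+t')-h(s)|.
\end{equation}
If $h$ is continuous, it follows that $F_c(\eps_{c,t})\to0$, which is equivalent to \eqref{exit} for all $\eps\in\cE_c$.

Conversely, assume \eqref{exit} and define $D$ by \eqref{osc}. As $W$ is continuous, \eqref{diff} gives $D\leq RD$. In particular $D(c)\leq D(\sigma c)$, so $D$ is constant on each cycle. It vanishes on the regular cycles, because $|h(c+t)-h(c)|\leq2\|v\|_\infty(1-\Phi_c(t))$. Using \eqref{err} at the chosen points, we get
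\begin{equation}\label{CS}
\max_\cC D\leq\max_SD.
\end{equation}

Almost surely on $B_b$ we have both $X_{qn}\to b$ and $h(X_{qn})\to h(b)$. For every $r>0$ and all large $n$,
$$D(X_{qn})\leq\sup_{\dist(y,b)<r}|h(y)-h(b)|+|h(X_{qn})-h(b)|,$$
so $\limsup_nD(X_{qn})\leq D(b)$. From $D(x)\leq E_xD(X_{qn})$ and Fatou's lemma we obtain
\begin{equation}\label{DG}
D(x)\leq\sum_{b\in\cC}G_b(x)D(b),\quad(x\in\T).
\end{equation}

Let $b_0$ be on a regular cycle. Then $G_{b_0}>1/2$ near $b_0$, and $G_{b_0}=R^{qn}G_{b_0}$. By lemma \ref{tree} (ii), $\eta=\min_SG_{b_0}>0$. Since $D(b_0)=0$, \eqref{CS} and \eqref{DG} give $\max_\cC D\leq(1-\eta)\max_\cC D$. So $D=0$ on $\cC$, and by \eqref{DG} $D=0$ everywhere.
\end{proof}

\begin{corollary}
Let $m_0$ be as in theorem \ref{criterion}, with $|\cC|\geq2$. Then all the functions \eqref{formula} are continuous, so that $\dim\cP=|\cC|$, if and only if every cycle is regular.
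\end{corollary}

\begin{proof}
If all cycles are regular there are no equations \eqref{exit}. Conversely, if $\dim\cP=|\cC|\geq2$, then restriction to the regular cycles is injective on $\cP$ by theorem \ref{finite} (i). So these cycles exhaust $\cC$.
\end{proof}

\section{The inverse problem}\label{inv}

For a continuous filter, theorem \ref{general} identifies $\cP$ isometrically with a space of functions on a finite set. This space contains the constants, and it is invariant under complex conjugation and under the permutation that represents $R$. We show that nothing more can be said in general, and that one irregular cycle is enough to produce every such space.

\begin{theorem}\label{inverse}
Let $N\geq2$, let $\cC_0$ be a nonempty finite union of periodic orbits of $T$, and let $V\subset\mathbb{C}^{\cC_0}$ be a subspace which contains the constants and is invariant under $v\mapsto\overline v$ and $v\mapsto v\circ T$. There is a continuous filter $m_0\geq0$, with $R1=1$ and finitely many zeros, such that:
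\begin{enumerate}
\item $m_0$ is $C^\infty$ outside a finite set disjoint from $\cC_0$;
\item its regular cycles are the orbits in $\cC_0$, and it has exactly one other cycle;
\item $h\mapsto h|_{\cC_0}$ is an isometry of $\cP$ onto $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $q>|\cC_0|$ be a common multiple of the lengths of the orbits in $\cC_0$. The orbit $C_*$ of $c_*=1/(N^q-1)$ has length $q$, so it is disjoint from $\cC_0$. Put $\cC=\cC_0\cup C_*$ and $\sigma=(T|_\cC)^{-1}$. Let $S_0$ and $S_*$ be the sets of exits of $\cC_0$ and $C_*$. For $s\in S_*$ let $n(s)\in\{1,\dots,q\}$ be defined by $Ts=\sigma^{n(s)-1}c_*$. Since $|S_*|=q(N-1)$, we can choose distinct exits $s_b\in S_*$, $b\in\cC_0$.

\emph{A first weight.} Let $\rho(t)=(\log(1/|t|))^{-1/2}$, $\rho(0)=0$. For small $t$ prescribe
\begin{equation}\label{germ}
W_0(s+t)=t^2\quad(s\in S_0),\qquad W_0(s+t)=\rho(t)\quad(s\in S_*).
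\end{equation}
Together with \eqref{qmf}, this defines $W_0(y)$ for $Ty$ near $\cC$. Interpolate with the constant $1/N$ by a smooth cutoff function of $Ty$. We get a continuous weight $W_0$ which satisfies \eqref{qmf}, is smooth off $T^{-1}C_*$, and vanishes exactly on $S_0\cup S_*$.

For $b\in\cC_0$ write $s_b=\sigma^{n(s_b)}b+t_b$ with $t_b\in\mathbb{R}$, and consider the path
$$x_k^b=\sigma^{n(s_b)+k}b+t_b/N^k,\quad(k\geq0).$$
We have $T^kx_k^b=s_b$, so $x_k^b$ enters $\cC$ after exactly $k+1$ applications of $T$. Hence all these points are distinct, and those with $k\geq1$ lie outside $T^{-1}\cC$. They accumulate only on $\cC_0$. We can arrange that
\begin{equation}\label{heavy}
\prod_{k\geq1}W_0(x_k^b)\geq\frac34,\quad(b\in\cC_0).
\end{equation}
Indeed, $W_0(x_k^b)=1-O(N^{-2k})$, so it is enough to bring finitely many factors close to $1$. To change one factor, take a short closed arc $J$ around $x_{k-1}^b$ which misses $\cC$ and all the other points of these paths. Let $I$ be the component of $T^{-1}J$ containing $x_k^b$. Take a smooth $\xi$ supported inside $J$, with $0\leq\xi<1$ and $\xi(x_{k-1}^b)$ close to $1$, and replace $W_0$ by
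$$(1-\xi\circ T)W_0+(\xi\circ T)1_I.$$
The other factors and the properties already obtained are unchanged.

\emph{A family of weights.} The space $V^\perp=\{\ell\,|\,\sum_b\ell(b)v(b)=0\text{ for all }v\in V\}$ has a basis of real vectors $\ell_1,\dots,\ell_m$. Each has coordinate sum $0$, and we normalize them so that $\sum_j\|\ell_j\|_1\leq1/4$. Let $\mathcal A$ be the compact convex set of all $a=(a_1,\dots,a_m)$, where $a_j\in\mathbb{R}^{\cC_0}$ has coordinate sum $0$ and $\sum_j\|a_j\|_1\leq1/2$. (It is a point if $m=0$.) For $a\in\mathcal A$ put
$$\alpha_{s_b}(\vartheta)=\sum_{j=1}^ma_j(b)\sin(j\vartheta),\quad(b\in\cC_0),$$
and $\alpha_s=0$ for the other $s\in S_*$. Then $|\alpha_s|\leq1/2$ and $\sum_s\alpha_s=0$.

Fix $r>0$ so small that $2N\rho(r)<1$, that \eqref{germ} holds for $|t|\leq r$, that the closed $r$-neighbourhoods of the points of $T^{-1}\cC$ are disjoint, and that those of the points of $T^{-1}C_*$ contain no $x_k^b$ with $k\geq1$. Let $0\leq\chi\leq1$ be smooth, supported in $(-r,r)$ and equal to $1$ near $0$. Define
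$$W_a(s+t)=\rho(t)\Bigl(1+\chi(t)\,\alpha_s\bigl(\log\log(1/|t|)\bigr)\Bigr),\quad(s\in S_*,\ 0<|t|\leq r).$$
Within distance $r$ of $C_*$ define $W_a$ by \eqref{qmf}, and elsewhere put $W_a=W_0$.

Each $W_a$ is continuous and vanishes exactly on $S_0\cup S_*$, so its cycles are the orbits in $\cC$. Those in $\cC_0$ are regular by \eqref{germ}. The series of the $\rho(t/N^k)$ diverges for $t\neq0$, so $\Phi_c(t)=0$ for $c\in C_*$ and $t\neq0$. Thus $\sqrt{NW_a}$ satisfies (i) and (ii). Write $G_c^a$ for the functions $G_c$ of $W_a$. For $c\in C_*$ we have $G_c^a=1_{\{c\}}$, and theorem \ref{finite} gives
\begin{equation}\label{sumone}
\sum_{c\in\cC_0}G_c^a(s)=1,\quad(s\in S_*).
\end{equation}

\emph{The choice of $a$.} For $c\in\cC_0$ and fixed $t$, only finitely many factors of $\Phi_c(t)$ depend on $a$. So $G_c^a(s)$ is a sum of nonnegative continuous functions of $a$, and is lower semicontinuous in $a$. By \eqref{sumone} it is continuous. Hence the matrix
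$$Y_a(b,c)=G^a_{\sigma^{n(s_b)}c}(s_b),\quad(b,c\in\cC_0),$$
depends continuously on $a$. It is stochastic by \eqref{sumone}, and its diagonal entries are at least $3/4$ by \eqref{heavy}. For a row vector $w$ this gives $\|wY_a-w\|_1\leq\frac12\|w\|_1$. So $Y_a$ is invertible, $\|wY_a^{-1}\|_1\leq2\|w\|_1$, and $wY_a^{-1}$ has the same coordinate sum as $w$. Therefore $a\mapsto(\ell_jY_a^{-1})_j$ is a continuous map of $\mathcal A$ into itself. By Brouwer's theorem there is $a\in\mathcal A$ with
\begin{equation}\label{fixed}
a_jY_a=\ell_j,\quad(j=1,\dots,m).
\end{equation}
Fix this $a$ and let $m_0=\sqrt{NW_a}$.

\emph{The exit laws.} The set $J_{c_*}$ consists of the pairs $(n(s),s)$, and we identify it with $S_*$. Let $t\to0$ and put $\Lambda=\log(1/|t|)$. Uniformly for $n\leq\Lambda^{3/4}+q$ we have $\log(N^n/|t|)=\Lambda(1+o(1))$, and so
$$W_a(s+t/N^n)=\Lambda^{-1/2}\bigl(1+\alpha_s(\log\Lambda)\bigr)(1+o(1)).$$
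For small $t$, the probability of no exit up to time $\Lambda^{3/4}$ is therefore at most $\exp(-\Lambda^{1/4}/3)$. Also $\Phi_{c_*,kq+j}(t)=\Phi_{c_*,kq}(t)(1+o(1))$, uniformly in $k$ and $0\leq j<q$. It follows that
$$\eps_{c_*,t}(s)=\kappa_t\bigl(1+\alpha_s(\log\Lambda)\bigr)(1+o(1))+o(1),$$
where $\kappa_t=\Lambda^{-1/2}\sum_{kq\leq\Lambda^{3/4}}\Phi_{c_*,kq}(t)$ does not depend on $s$. The left sides add up to $1$, so $\kappa_t\to1/|S_*|$. Thus $\cE_{c_*}$ consists exactly of the vectors
$$\eps(s)=\frac{1+\alpha_s(\vartheta)}{|S_*|},\quad(\vartheta\in\mathbb{R}).$$

\emph{The eigenfunctions.} Let $\lambda^q=1$, $v\circ\sigma=\lambda v$ on $\cC$, $v_0=v|_{\cC_0}$ and $h=\sum_cv(c)G_c^a$. The values $h(s)$, $s\in S_*$, depend only on $v_0$, and
$$\lambda^{-n(s_b)}h(s_b)=\sum_{c\in\cC_0}Y_a(b,c)v_0(c).$$
The functions $1,\sin\vartheta,\dots,\sin m\vartheta$ are linearly independent. So the system \eqref{exit} is equivalent to
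$$v(c_*)=\frac1{|S_*|}\sum_{s\in S_*}\lambda^{-n(s)}h(s),\qquad a_jY_av_0=0\quad(j=1,\dots,m).$$
The first equation determines $v$ on $C_*$ from $v_0$. It puts no restriction on $v_0$, because $C_*$ has length $q$ and $\lambda^q=1$. By \eqref{fixed}, the other equations say that $v_0\in V$. Theorem \ref{criterion} now shows that $\cP_\lambda$ restricts onto $\{v_0\in V\,|\,v_0\circ\sigma=\lambda v_0\}$. The sum of these spaces over $\lambda^q=1$ is $V$. By theorem \ref{finite} (i) there are no other eigenvalues and the restriction is isometric.
\end{proof}

\begin{corollary}\label{spectra}
Fix $N\geq2$. For a function $\mu$ on the unit circle the following are equivalent:
\begin{enumerate}
\item $\mu(\lambda)=\dim\cP_\lambda$ for all $\lambda$, for some continuous filter with $R1=1$;
\item the same holds for a continuous filter with $R1=1$, finitely many zeros and $m_0(0)=\sqrt N$, which is smooth near $0$;
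\item $\mu$ takes nonnegative integer values, is supported on finitely many roots of unity, and satisfies $\mu(1)\geq1$ and $\mu(\overline\lambda)=\mu(\lambda)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (ii) implies (i). Since $R$ commutes with conjugation, (i) implies (iii) by theorem \ref{general}. Assume (iii), and let $\lambda^p=1$ on the support of $\mu$. Let $\cC_0$ consist of $0$ and the orbits of $1/(N^{jp}-1)$, $2\leq j\leq1+\max\mu$. For $\lambda^p=1$, the space $\{v\in\mathbb{C}^{\cC_0}\,|\,v\circ\sigma=\lambda v\}$ has dimension at least $\max\mu$, and it has a real basis if $\lambda=\pm1$. Choose in it a subspace $V_\lambda$ of dimension $\mu(\lambda)$, with $V_{\overline\lambda}=\overline{V_\lambda}$ and $1\in V_1$. Apply theorem \ref{inverse} to $V=\bigoplus V_\lambda$.
\end{proof}

In theorem \ref{dutkay} the peripheral eigenvalues form a union of groups, and $1$ has the largest multiplicity. For a continuous filter they can be exactly $1,i,-i$, or $1$ can be simple while $-1$ has any given multiplicity. For abstract Markov operators, the existence of noncyclic peripheral point spectra was known; see \cite{Gl16}, section 6.

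The theorem also shows that Lawton's criterion \cite{Law91} does not extend to continuous filters, even when they are smooth near $0$.

\begin{corollary}
There is a filter as in corollary \ref{spectra} \textup{(ii)} for which $\cP$ consists of the constants, but the integer translates of the scaling function are not orthonormal.
\end{corollary}

\begin{proof}
Take $\cC_0=\{0\}\cup C$, where $C$ is another periodic orbit, and let $V$ be the constants. Orthonormality means $G_0=1$ a.e. But $G_0\leq1-G_c<1/2$ near $c\in C$, because $C$ is regular.
\end{proof}

We close with three examples which mark the limits of the results of section \ref{direct}.

\begin{example}\label{exfib}
\emph{One fibre in $Z$ can produce infinitely many eigenvalues.} We use the classical devil's staircase of a Sturmian set (see \cite{BS94}). For irrational $\theta$ let
$$\psi(y)=(N-1)\sum_{k\geq1}N^{-k}\lfloor y+k\theta\rfloor,\qquad\phi(x)=\sup\{y\,|\,\psi(y)\leq x\}.$$
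The function $\psi$ is strictly increasing and $\psi(y+1)=\psi(y)+1$. So $\phi$ is continuous and $\phi(x+1)=\phi(x)+1$. For $-\theta\leq y<1-\theta$ we have $N\psi(y)=\psi(y+\theta)$.

Put $a=\psi(-\theta)$ and $I=[a,a+1/N)$. If $x\in I$, then $\psi(-\theta)\leq x<\psi(1-\theta)$ and $\psi(0)\leq Nx<\psi(1)$, so $\phi(Nx)=\phi(x)+\theta$. The weight $W=1_I$ satisfies \eqref{qmf}, and $Z=[a+1/N,a+1]$ contains exactly one fibre. For each $k\in\mathbb{Z}$, the continuous function $e^{-2\pi ik\phi}$ is an eigenfunction with eigenvalue $e^{2\pi ik\theta}$.
\end{example}

\begin{example}\label{exnorm}
\emph{Spectral radius $1$ cannot replace \eqref{qmf}.} Let $N=2$ and
$$u(x)=\frac1{1-\log|\sin\pi x|},\qquad W(x)=\cos^2(\pi x)\frac{u(2x)}{u(x)},$$
with $u(0)=0$ and $W(0)=1$. Then $W$ is continuous and vanishes only at $1/2$. If $T^ny=x\neq0$, then $|\sin\pi y|\geq2^{-n}|\sin\pi x|$, so $u(x)/u(y)\leq1+n\log2$. Hence $R^n1\leq1+n\log2$ and $R^n1(0)=1$, and $R$ has spectral radius $1$ on $C(\T)$.

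For real $\theta$ let $F(t)=|t|^{i\theta}(\sin\pi t)^2/(\pi t)^2$, so that $F(2t)=2^{i\theta}\cos^2(\pi t)F(t)$. We periodize, as in \cite{Dut04}, and put $h(x)=u(x)\sum_jF(x+j)$, $h(0)=0$. The sum is continuous off $0$, and its modulus tends to $1$ at $0$. So $h$ is continuous and nonzero, and $Rh=2^{-i\theta}h$. Every point of the unit circle is an eigenvalue.
\end{example}

\begin{example}\label{excount}
\emph{Formula \eqref{formula} can fail for countable $Z$.} Let $N=2$ and
$$Z=\{1/6,\,1/2,\,5/6\}\cup\{1/2+2^{-n}\,|\,n\geq2\}.$$
This set misses $Z+1/2$. So there is a continuous $W$ with \eqref{qmf}, smooth off $\{0,1/2\}$ and with zero set $Z$, such that for small $t>0$
$$W(1/2-t)=t^2,\qquad W(1/2+t)=\frac{\sin^2(\pi\log_2t)}{\log(1/t)}.$$
Put $E=\{0\}\cup\{2^{-n}\,|\,n\geq1\}$. From a point outside $E\cup\{1/3,2/3\}$ all paths are admissible, and from a point of $E$ the admissible path tends to $0$. So the classes are the three points of $\cC=\{0,1/3,2/3\}$. The function $g_0$ is continuous at $1/3$ and $2/3$, and from the left at $0$, since $g_c(c+t)\geq\Phi_c(t)\to1$ in these cases.

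Let $m$ be large and $0<t\leq2^{-m}$. From $1/2+t$ the walk follows the points $2^{-n-1}(1+2t)$, $n\geq1$, until it exits. At each step it exits with probability
$$W\bigl(1/2+2^{-n-1}(1+2t)\bigr)\leq\gamma t,$$
where $\gamma$ is a constant. So, except with probability $\gamma m2^{-m}$, its next exit, if any, is to a point $1/2+t'$ with $0<t'\leq2^{-m-1}$. A walk from $x\in(0,2^{-m}]$ follows the points $x/2^n$ until it exits to such a point $1/2+t$. With probability at least $1-\gamma\sum_{k\geq m}k2^{-k}$, all later exits behave as described, and then all cluster points lie in $E$. Hence $g_0(x)\to1$ as $x\to0^+$, and $g_0\in\cP_1$ by theorem \ref{general}.

On the other hand, $\sum_nW(1/2+y/2^n)=\infty$ for irrational $y>0$. So for irrational $x$, almost surely on the event just considered, there are infinitely many exits and the walk does not converge to $0$. Thus $G_0(x)\to0$ along irrational $x\to0^+$, and $g_0\neq G_0$. Since $G_0$ is the only combination of the $G_c$ that agrees with $g_0$ on $\cC$, the nonconstant eigenfunction $g_0$ is not of the form \eqref{formula}.
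\end{example}

\end{document}
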